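\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Ex}{\mathbb E}
\newcommand{\FF}{\mathbb F}

\title{On the asymmetry needed for nested blowups\\ to maximize the induced density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph $H$ on $h$ vertices is a \emph{fractalizer} if, for every $n$, the $n$-vertex graphs with the most induced copies of $H$ are exactly its nested blowups. Yuster proved this description for strongly asymmetric graphs in the range $n\le 2^{\sqrt h}$, and conjectured that the range can be removed.

We prove the conjecture for large $h$, under a much weaker hypothesis which is optimal up to a constant factor. A prime graph is a fractalizer as soon as the identity is the only isomorphism between induced subgraphs that miss at most $C\sqrt h\ln h$ vertices. This becomes false if $C$ is replaced by a small constant. For the same graphs, the stability part of Yuster's theorem holds up to $n=(1+o(1))h^{(h+1)/2}$ and no further.

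We also count the exceptions to the statement that almost all graphs are fractalizers: their proportion is $(2+o(1))h^32^{-h}$.
\end{abstract}

\section{Introduction}

How many induced copies of a fixed graph $H$ can a graph on $n$ vertices have? Pippenger and Golumbic \cite{PG} raised this question in 1975 and gave a recursive construction that applies to every $H$. The construction is known to be optimal for almost all $H$, and the proofs rely on the lack of symmetry in a typical graph. Our main result determines, up to a constant factor, how much asymmetry is needed.

Let $H$ have $h$ vertices. Write $i_H(G)$ for the number of vertex sets of $G$ that induce $H$, and $i_H(n)$ for its maximum over $n$-vertex graphs $G$. The \emph{inducibility} of $H$ is $i_H=\lim_{n\to\infty} i_H(n)/\binom nh$. Split $n$ into integers $a_1,\dots,a_h$ that differ by at most one, and put
\[
f(n,h)=\prod_{i=1}^h a_i,\qquad g(n,h)=f(n,h)+\sum_{i=1}^h g(a_i,h),
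\]
with $g(n,h)=0$ for $n<h$. The \emph{nested blowups} of $H$, defined in Section 2, show that $i_H(n)\ge g(n,h)$ and hence $i_H\ge h!/(h^h-h)$. We call $H$ a \emph{fractalizer} if, for every $n$, we have $i_H(n)=g(n,h)$ and the extremal graphs are precisely the nested blowups. The term is due to Fox, Huang and Lee \cite{FHL}, whose definition also admits complete and empty graphs.

Yuster \cite{Y} introduced the class of \emph{strongly asymmetric} graphs, which contains almost all graphs. For large graphs $H$ in this class and $n\le 2^{\sqrt h}$, he proved that the extremal graphs are the nested blowups. In the same range he proved a stability statement: if $i_H(G)\ge f(n,h)$, then $G$ is a balanced blowup of $H$ with edges added inside the parts. He conjectured that the restriction on $n$ is unnecessary, and showed that asymmetry alone does not suffice. Independently, Fox, Huang and Lee \cite{FHL} proved that almost all graphs are fractalizers; see the accounts in \cite{FSW,KW}. Among specific graphs, the inducibility equals $h!/(h^h-h)$ for the pentagon \cite{BHLP} and for all long cycles \cite{LZZ}.

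The later sufficient conditions are stated in the following terms. A vertex \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. A \emph{module} is a vertex set no two of whose members are distinguished by a vertex outside it. The graph $H$ is \emph{prime} if it has no module $A$ with $2\le|A|<h$. An \emph{$r$-partial embedding} is an injection from $H-Z$ into $H$, where $|Z|\le r$, that preserves adjacency and nonadjacency.

Fox, Sauermann and Wei \cite{FSW} proved that a large prime abelian Cayley graph is a fractalizer if any two vertices are distinguished by $10^4h^{4/5}(\ln h)^{6/5}$ vertices and every $r$-partial embedding, for $r=10^3h^{4/5}(\ln h)^{1/5}$, is the restriction of a translation or a reflection. Kiem and Wei \cite{KW} gave a criterion for graphs with between $2$ and $h^2$ automorphisms. They applied it with $r=\sqrt h/3$ to show that large Paley graphs of prime order are fractalizers.

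The \emph{asymmetric depth} $d(H)$ (see \cite{JP}) is the least $r$ for which some $r$-partial embedding moves a vertex. Thus $H$ is asymmetric exactly when $d(H)\ge1$.

\begin{theorem}\label{t:main}
For every $\xi\in(0,1)$ there is a constant $C$ such that the following hold for every prime graph $H$ on $h\ge3$ vertices with $d(H)\ge C\sqrt h\ln h$.
\begin{enumerate}
\item $H$ is a fractalizer. In particular, $i_H=h!/(h^h-h)$.
\item If $h\le n\le(1-\xi)h^{(h+1)/2}$, then every $n$-vertex graph $G$ with $i_H(G)\ge f(n,h)$ is a balanced blowup of $H$ with edges added inside the parts. This fails for every $n\ge(1+\xi)h^{(h+1)/2}$.
\end{enumerate}
\end{theorem}

Large strongly asymmetric graphs are prime and have depth at least $0.3h-1$. So Theorem \ref{t:main} proves Conjecture 1 of \cite{Y} for large $h$, and it finds the range in which the stability statement is true. Primality is a necessary condition (Proposition \ref{p:nec}). The bound on the depth is best possible up to the value of $C$, and below it the conclusion can fail by a huge factor.

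\begin{theorem}\label{t:sharp}
There is $c>0$ such that, for infinitely many $h$, some prime graph $H$ on $h$ vertices satisfies $d(H)\ge c\sqrt h\ln h$ and $i_H\ge e^{c\sqrt h\ln h}\,h!/h^h$.
\end{theorem}

We can also give the precise meaning of ``almost all'' in the theorems of \cite{FHL,Y}.

\begin{theorem}\label{t:count}
Let $H\sim G(h,1/2)$. With probability $1-2^{-(2-o(1))h}$, the following are equivalent:
\begin{enumerate}
\item $H$ is a fractalizer;
\item $i_H=h!/(h^h-h)$;
\item $H$ is prime, and any two vertices are distinguished by at least two vertices.
\end{enumerate}
Each of the three statements fails with probability $(2+o(1))h^32^{-h}$.
\end{theorem}

Theorems \ref{t:main} and \ref{t:count} come from a single criterion, which also allows automorphisms. Call a prime graph $H$ \emph{$(s,r)$-robust} if it satisfies the following two conditions.
\begin{enumerate}
\item[(R1)] Every pair of vertices is distinguished by at least $s$ vertices, except possibly for one pair, which is distinguished by at least two.
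\item[(R2)] Every $r$-partial embedding agrees with some automorphism of $H$ on all but at most $s/100$ vertices of its domain.
\end{enumerate}

\begin{theorem}\label{t:general}
For every $\xi\in(0,1)$ there is a constant $C$ such that both conclusions of Theorem \ref{t:main} hold for every $(s,r)$-robust graph on $h\ge3$ vertices with
\[
s\ge r\ge C\,(h/s)\ln^2h .
\]
\end{theorem}

When $s$ is linear in $h$, it is thus enough to control the embeddings that miss $O(\ln^2h)$ vertices, in place of about $h^{4/5}$ in \cite{FSW} and $h^{1/2}$ in \cite{KW}. This too is best possible (Proposition \ref{p:symp}).

As in \cite{FHL,FSW,Y}, our proof starts by fixing the image of a small set that distinguishes the remaining vertices. It ends with local changes to the host graph, a standard step also used in \cite{FSW,KW}. The new part lies in between. We compare a nearly extremal graph with graphs of other orders, obtained by cloning and deleting vertices. This shows that a random copy of $H$ meets every fixed set roughly as a random sample would. Together with Suen's inequality, it replaces the direct counting of exceptional copies.

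Section 2 collects definitions and three elementary lemmas. Section 3 shows that the graphs of interest are robust and deduces Theorem \ref{t:main}. Section 4 derives Theorem \ref{t:general} from a main lemma, whose proof occupies Sections 5 and 6. Section 7 gives lower bounds on inducibility and proves Theorems \ref{t:sharp} and \ref{t:count}. Section 8 contains further remarks and open problems.

\section{Preliminaries}

A \emph{copy} is a set $X\subseteq V(G)$ that induces a graph isomorphic to $H$. A \emph{labeling} of $X$ is an isomorphism $\varphi:H\to G[X]$.

Suppose that disjoint sets $V_v\subseteq V(G)$ are indexed by some vertices $v$ of $H$. A pair $x\in V_u$, $y\in V_v$ with $u\ne v$ is \emph{wrong} if exactly one of $xy\in E(G)$ and $uv\in E(H)$ holds. A \emph{transversal} consists of one vertex from each set, and is \emph{proper} if it contains no wrong pair. Random transversals are always uniformly distributed.

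An \emph{$H$-partition} of $G$ is a partition into nonempty parts $V_v$, $v\in V(H)$, with no wrong pair. It is \emph{equitable} if the part sizes differ by at most one. So $G$ has an equitable $H$-partition exactly when it is a balanced blowup of $H$ with edges added inside the parts. A graph is a \emph{nested blowup} of $H$ if it has fewer than $h$ vertices, or has an equitable $H$-partition whose parts induce nested blowups.

\begin{lemma}\label{l:prime}
Let $H$ be prime with $h\ge3$, and let $(V_v)$ be an $H$-partition of $G$. Then
\[
i_H(G)=\prod_v|V_v|+\sum_v i_H(G[V_v]),
\]
and every $H$-partition of $G$ has the same parts.
\end{lemma}
\begin{proof}
A copy meets each part in a module of that copy. Hence it is a transversal or lies inside one part, which gives the formula.

Consider a second $H$-partition. If one transversal of the first partition lay inside a part of the second, then, changing one vertex at a time, so would all of them. That part would be $V(G)$, which is impossible. So every transversal of the first partition is a transversal of the second, and conversely.
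\end{proof}

Whenever $n\ge h$ is given, we write
\[
f=f(n,h),\qquad a=\lfloor n/h\rfloor,\qquad M=a+1 .
\]
Note that $n<hM\le2n$, that $(M/a)^a\le e\le(M/a)^M\le4$, and that $f\ge(M/2)^h$.

\begin{lemma}\label{l:product}
Let $b_1,\dots,b_h$ be nonnegative integers with sum $N$. Then
\begin{equation}\label{e:product}
\prod_i b_i\le f\cdot(M/a)^{N-n}.
\end{equation}
Suppose further that $N\le n$ and $\prod_i b_i\ge(1-\eta)f$, where $\eta\le1/2$. Then all $b_i\le4M$. If $N=n$ and $\eta<M^{-2}$, then the $b_i$ differ by at most one. If $\eta\to0$ and $M\to\infty$, then $b_i=(1+o(1))M$ uniformly in $i$.
\end{lemma}
\begin{proof}
Put $\theta(b)=(b/a)(M/a)^{a-b}$. On the nonnegative integers, $\theta$ increases up to $\theta(a)=\theta(M)=1$ and then decreases. Since $f=a^h(M/a)^{n-ah}$,
\[
\prod_i b_i=f\cdot(M/a)^{N-n}\prod_i\theta(b_i).
\]
This gives \eqref{e:product}, and the further assumptions give $\theta(b_i)\ge1-\eta$ for every $i$. It remains to note that $\theta(4M)\le4e^{-3}$, that $\theta(a-1)=1-a^{-2}$ and $\theta(a+2)=1-M^{-2}$, and that $\theta(\lfloor xM\rfloor)\to xe^{1-x}$ for fixed $x>0$ as $M\to\infty$.
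\end{proof}

We use Janson's form of Suen's inequality \cite[Theorem 3]{J}. Let $(I_i)$ be indicator variables with a dependency graph, meaning that two subfamilies with no edge between them are independent. Put $\mu=\sum_i\Ex I_i$ and $\delta=\max_i\sum_{j\sim i}\Ex I_j$, and let $\Delta$ be the sum of $\Ex I_iI_j$ over the edges $ij$. Then
\[
\Pr\Big[\sum_i I_i=0\Big]\le\exp\Big(-\min\Big\{\frac{\mu^2}{8\Delta},\frac{\mu}{6\delta},\frac\mu2\Big\}\Big).
\]

\begin{lemma}\label{l:clean}
Suppose that the sets $V_v$ are nonempty and have size at most $4M$, and that a random transversal is proper with probability at least $e^{-\lambda}$. Then one can remove at most $96\lambda M$ vertices so that at most $48\lambda M^2$ wrong pairs remain.
\end{lemma}
\begin{proof}
Let $F$ be a maximal set of wrong pairs in which every vertex has degree at most $M$. Pad each set to size $4M$ with dummy elements. This cannot decrease the probability that a random transversal contains no pair of $F$.

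Apply Suen's inequality to the pairs of $F$, joining two pairs if they meet a common set. We have $\mu=|F|/(16M^2)$. Each set meets at most $4M^2$ pairs of $F$, so $\delta\le1/2$. Two joined pairs can occur together only if they share a vertex, so $\Delta\le|F|M/(4M)^3=\mu/4$. Hence $\lambda\ge\mu/3$, that is, $|F|\le48\lambda M^2$.

Remove the vertices of degree $M$ in $F$, of which there are at most $2|F|/M$. By maximality, every remaining wrong pair belongs to $F$.
\end{proof}

\section{Robust graphs}

\begin{proof}[Proof of Theorem \ref{t:main} from Theorem \ref{t:general}]
Let $Z$ be the set of vertices that distinguish $u$ and $v$. Exchanging $u$ and $v$ embeds $H-Z$ into $H$, so $|Z|\ge d(H)$. Therefore a prime graph is $(s,s)$-robust for every $s<d(H)$. Take $s=\sqrt{Ch}\ln h$, with $C$ from Theorem \ref{t:general}.
\end{proof}

We need only three of the five conditions that define strong asymmetry in \cite{Y}. The \emph{agreement set} of a vertex set consists of the outside vertices that are adjacent to all of it or to none of it.
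\begin{enumerate}
\item[(S1)] All degrees lie strictly between $0.4h$ and $0.6h$.
\item[(S2)] The agreement set of a pair has size at most $0.55h$, and that of a triple has size at most $0.3h$.
\item[(S3)] A bijection between two sets of $\lceil0.7h\rceil$ vertices that moves at least $0.1h$ vertices alters the adjacency of more than $10^{-5}h^2$ pairs.
\end{enumerate}
By \cite[Theorem 1]{Y}, graphs with these properties exist for every large $h$.

\begin{lemma}\label{l:strong}
Let $h$ be large. A graph $H$ satisfying (S1) and (S2) is prime. Suppose that $H$ also satisfies (S3), and let $\pi$ be an injection from a set of at least $0.7h$ vertices into $V(H)$. If each vertex lies in at most $10^{-5}h$ pairs whose adjacency is altered by $\pi$, then $\pi$ moves no vertex. In particular, $d(H)\ge0.3h-1$.
\end{lemma}
\begin{proof}
Let $A$ be a module with $|A|\ge2$. Applying (S2) to a pair in $A$ gives $|A|\ge0.45h$. Applying it to a triple then gives $|A|\ge0.7h$. A vertex outside $A$ would violate (S1), so $H$ is prime.

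By (S3), applied to a suitable restriction, $\pi$ moves fewer than $0.1h$ vertices. So it fixes more than $0.6h$. If $\pi(v)\ne v$, then all but $10^{-5}h$ of the fixed vertices lie in the agreement set of $\{v,\pi(v)\}$, contrary to (S2).
\end{proof}

\begin{lemma}\label{l:random}
Let $H\sim G(h,1/2)$, let $s=h/\ln h$ and let $r\le h/2$. With probability $1-2^{-(2-o(1))h}$, condition (R2) holds and at most one pair is distinguished by fewer than $s$ vertices.
\end{lemma}
\begin{proof}
Fix two distinct pairs. The events that a vertex outside both pairs distinguishes the first, or the second, have probability $1/2$, and all these events are mutually independent. Since $s=o(h)$, both pairs are distinguished by fewer than $s$ vertices with probability $2^{-(2-o(1))h}$. There are fewer than $h^4$ choices of the pairs.

Now fix an injection $\pi$ that is defined on at least $h/2$ vertices and moves more than $s/100$. For large $h$ it moves at least $sh/500$ unordered pairs $e$. The conditions that $e$ and $\pi(e)$ have the same adjacency form disjoint paths and cycles on the set of pairs, so at least half of them are independent. Thus $\pi$ is an embedding with probability at most $2^{-sh/1000}$. There are at most $(h+1)^h$ choices of $\pi$, and $(h+1)^h2^{-sh/1000}\le4^{-h}$ for large $h$.
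\end{proof}

\section{Proof of the main result}

The following lemma is proved in Section 6.

\begin{lemma}\label{l:main}
For every $\xi\in(0,1)$ there is $C$ such that the following holds. Let $H$ be as in Theorem \ref{t:general}, and let $G$ have $n\ge h$ vertices. If
\begin{equation}\label{e:near}
i_H(G)\ge f\qquad\text{and}\qquad i_H(G)\ge i_H(n)-(1-\xi)f/M^2,
\end{equation}
then $G$ has an equitable $H$-partition.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:general}]
Since $h\ge s\ge C$, we may assume that $h$ is large in terms of $\xi$.

We prove the first conclusion by induction on $n$. It is trivial for $n<h$. For $n\ge h$, an extremal graph $G$ satisfies \eqref{e:near}, so it has an equitable $H$-partition $(V_v)$. By Lemma \ref{l:prime} and induction,
\[
i_H(G)=f+\sum_v i_H(G[V_v])\le g(n,h),
\]
with equality exactly when every part induces a nested blowup. Conversely, every nested blowup has $g(n,h)$ copies. So $H$ is a fractalizer.

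For the second conclusion we estimate $g(n,h)-f$. For every $n\ge h$,
\begin{equation}\label{e:gf}
g(n,h)-f\le h\binom Mh\le\frac{h2^h}{h!}\,f .
\end{equation}
If $n<h^4$, the right side is $o(f/M^2)$. For $N\ge h^3$, inequality \eqref{e:gf} gives $g(N,h)=(1+o(1))f(N,h)=(1+o(1))(N/h)^h$. Hence for $n\ge h^4$,
\[
g(n,h)-f=(1+o(1))h^{1-h}f=(1+o(1))\,\frac{n^2}{h^{h+1}}\cdot\frac f{M^2}.
\]
So if $n\le(1-\xi)h^{(h+1)/2}$, every $G$ with $i_H(G)\ge f$ satisfies \eqref{e:near}, and Lemma \ref{l:main} applies.

Finally, let $n\ge(1+\xi)h^{(h+1)/2}$. An equitable partition has two parts of the same size $b$. Change their sizes to $b-1$ and $b+1$, take a blowup of $H$ with the resulting part sizes, and put a nested blowup inside each part. This graph has
\[
(1-b^{-2})f+(1+o(1))h^{1-h}f\ge f
\]
copies, since $b=(1+o(1))n/h$. By Lemma \ref{l:prime} it has no equitable $H$-partition.
\end{proof}

\section{Properties of nearly extremal graphs}

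In this section and the next, put $t=(h/s)\ln^2h$ and consider a sequence of $(s,r)$-robust graphs $H$ with $s\ge r$ and $t=o(r)$. Then $h\to\infty$, $t\ge\ln^2h$, and eventually $s\ge\sqrt h$. Asymptotic notation refers to this sequence. All estimates are uniform in the vertices and sets involved.

If some pair $\{z,z'\}$ is distinguished by fewer than $s$ vertices, let $L=\{z,z'\}$ and fix two vertices $w,w'$ that distinguish it. Otherwise let $L=\emptyset$. Put $K=V(H)\setminus L$. Define
\[
\Lambda=\sup_{N\ge h}\frac{i_H(N)}{f(N,h)} .
\]
We have $1\le\Lambda<\infty$, since $i_H(N)\le\binom Nh$. Call a graph $G$ on $n\ge h$ vertices \emph{nearly extremal} if $i_H(G)\ge\max\{1,\Lambda/2\}f$. Throughout this section $G$ is nearly extremal, and $X$ is a uniformly random copy in $G$.

\begin{lemma}\label{l:sample}
For all disjoint sets $S,A\subseteq V(G)$,
\begin{align}
\Pr[S\subseteq X]&\le2(e/M)^{|S|},\label{e:spread}\\
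\Pr[S\subseteq X,\ |X\cap A|\ge k]&\le2(e/M)^{|S|}\Big(\frac{e^2|A|}{kM}\Big)^k&&(k=1,2,\dots),\label{e:upper}\\
\Pr[S\subseteq X,\ |X\cap A|\le k]&\le2(e/M)^{|S|}\,2^ke^{-|A|/(2M)}&&(k\ge0).\label{e:lower}
\end{align}
\end{lemma}
\begin{proof}
Replace each vertex of $S$ by $M$ clones, and delete each vertex of $A$ independently with probability $1/2$. The resulting graph $G'$ has $n+a|S|-R$ vertices, where $R$ is binomial with parameters $|A|$ and $1/2$. By the definition of $\Lambda$ and \eqref{e:product},
\[
\Ex\, i_H(G')\le\Lambda f\,(M/a)^{a|S|}\,\Ex(a/M)^R\le\Lambda f\,e^{|S|}\Big(1-\frac1{2M}\Big)^{|A|}.
\]
A copy $Y\supseteq S$ in $G$ survives the deletion with probability $2^{-|Y\cap A|}$, and then gives $M^{|S|}$ copies in $G'$. As $i_H(G)\ge\Lambda f/2$, we obtain
\[
\Ex\big[\mathbf 1_{S\subseteq X}\,2^{-|X\cap A|}\big]\le2(e/M)^{|S|}e^{-|A|/(2M)} .
\]
This gives \eqref{e:spread} and \eqref{e:lower}. For \eqref{e:upper}, sum \eqref{e:spread} over the unions of $S$ with a $k$-subset of $A$.
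\end{proof}

We next find an approximate blowup inside $G$.

\begin{lemma}\label{l:rough}
There are disjoint, possibly empty sets $U_v\subseteq V(G)$, $v\in V(H)$, of size at most $4M$, which cover all but $O(tM)$ vertices and have $O(tM^2)$ wrong pairs.
\end{lemma}
\begin{proof}
Choose $\lceil2(h/s)\ln h\rceil$ vertices of $H$ independently at random. A given pair other than $L$ is distinguished by none of them with probability at most $h^{-2}$. Adding $L$ to a successful choice, we obtain a set $Q$ of size $q=O(t/\ln h)$ such that the vertices outside $Q$ have distinct neighborhoods in $Q$.

Some map $\psi:Q\to V(G)$ extends to at least $f/(hM)^q$ labelings of copies. For $v\notin Q$, let $A_v$ be the set of vertices outside $\psi(Q)$ whose neighborhood in $\psi(Q)$ is $\psi(N(v)\cap Q)$. These sets are disjoint, and each extension of $\psi$ gives a different proper transversal of them. So if $P$ is the probability that a random transversal is proper, then
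\begin{equation}\label{e:many}
P\cdot M^q\prod_{v\notin Q}|A_v|\ge h^{-q}f=e^{-O(t)}f .
\end{equation}

Put $b_v=\min\{|A_v|,2M\}$ and $N=\sum_v b_v$. Then $|A_v|\le b_ve^{(|A_v|-b_v)/(2M)}$ and $\sum_v(|A_v|-b_v)\le n-N$. Apply \eqref{e:product} to the numbers $b_v$ together with $q$ numbers equal to $M$. This gives
\[
M^q\prod_{v\notin Q}|A_v|\le f\,(M/a)^{qM+N-n}e^{(n-N)/(2M)}\le4^qf\,e^{-(n-N)/(2M)} .
\]
Comparing with \eqref{e:many}, we get $P\ge e^{-O(t)}$ and $n-N=O(tM)$.

The sets $A_v$ with more than $4M$ elements contain at most $2(n-N)$ vertices in total. Discard these sets, and apply Lemma \ref{l:clean} to the others with $\lambda=O(t)$. Let $U_v$ be what remains of $A_v$, with $U_v=\emptyset$ for $v\in Q$.
\end{proof}

For $x\in V(G)$ and $v\in V(H)$, let $W_v(x)$ be the set of vertices that would form a wrong pair with $x$ if $x$ were moved to $U_v$. Explicitly, $W_v(x)$ consists of the vertices $y\in U_u\setminus\{x\}$, over all $u\ne v$, for which exactly one of $xy\in E(G)$ and $uv\in E(H)$ holds. Say that $x$ \emph{fits} $v$ if $|W_v(x)|\le sM/20$.

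For $v\in K$, let $V_v$ be the set of vertices that fit $v$ and no other vertex of $H$. Let $V_L$ consist of the remaining vertices of $G$. A copy is \emph{in place} if it has a labeling $\varphi$ with $\varphi(v)\in V_v$ for all $v\in K$ and $\varphi(L)\subseteq V_L$.

\begin{lemma}\label{l:place}
For every $S\subseteq V(G)$ with $|S|\le2$,
\[
\Pr[S\subseteq X\text{ and $X$ is not in place}]=o(M^{-|S|}).
\]
\end{lemma}
\begin{proof}
Let $\tau=\sqrt{tr}$, so that $t=o(\tau)$ and $\tau=o(r)$. Put $U=\bigcup_vU_v$. In this proof, wrong pairs refer to the sets $U_v$. Consider the following properties of a copy $X\supseteq S$.
\begin{enumerate}
\item[(a)] The number of vertices of $X\setminus S$ outside $U$, plus the number of wrong pairs in $X\setminus S$, is at most $\tau$.
\item[(b)] $|X\cap U_v|\le\tau$ for every $v$.
\item[(c)] For all $x\in X$ and $v\in V(H)$, we have $|X\cap W_v(x)|\le0.6s$ if $x$ fits $v$, and $|X\cap W_v(x)|>s/90$ if it does not.
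\end{enumerate}

We first check that, for each property, the probability that $S\subseteq X$ and the property fails is $o(M^{-|S|})$. By \eqref{e:spread} and Lemma \ref{l:rough}, the count in (a), multiplied by $\mathbf 1_{S\subseteq X}$, has expectation $O(tM^{-|S|})$. So Markov's inequality handles (a). For (b), use \eqref{e:upper} with $A=U_v\setminus S$ and $k=\lceil\tau/2\rceil\ge\ln^2h$, and sum over $v$.

For (c), fix $x$ and $v$, and apply Lemma \ref{l:sample} to $S'=S\cup\{x\}$ and $A=W_v(x)\setminus S$. If $x$ fits $v$, then \eqref{e:upper} with $k=\lceil s/2\rceil$ gives the bound $O(M^{-|S'|})(e^2/10)^{s/2}$. If not, then \eqref{e:lower} gives $O(M^{-|S'|})2^{s/90}e^{-s/40}$. Summing over $x$ and $v$, we get $O(h^2M^{-|S|})e^{-\Omega(s)}$, which suffices because $s\ge\sqrt h$.

It remains to show that a copy $X\supseteq S$ with these properties is in place. Take any labeling $\varphi$. By (a), there is a set $Z\supseteq L$ with $|Z|\le\tau+4$ such that $\varphi(V(H)\setminus Z)$ lies in $U$ and contains no wrong pair. For $v\notin Z$, define $\pi(v)$ by $\varphi(v)\in U_{\pi(v)}$.

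Suppose that $\pi(v)=\pi(v')$ with $v\ne v'$. Every vertex $u$ that distinguishes $v$ and $v'$ lies in $Z$ or has $\pi(u)=\pi(v)$. By (b), there are at most $2\tau+4<s$ such vertices. This contradicts (R1), since $v,v'\notin L$. So $\pi$ is injective, and hence it is an $r$-partial embedding.

Let $\alpha$ be the automorphism provided by (R2), and replace $\varphi$ by $\varphi\circ\alpha^{-1}$. The set $D=\{v:\varphi(v)\notin U_v\}$ now satisfies
\[
|D|\le s/100+\tau+4\le s/90 .
\]

Let $v$ be any vertex of $H$, and put $x=\varphi(v)$. Then $X\cap W_v(x)\subseteq\varphi(D)$, so $x$ fits $v$ by (c). Suppose that $x$ also fits some $v'\ne v$. Every $u\notin D$ that distinguishes $v$ and $v'$ has $\varphi(u)\in W_{v'}(x)$. By (c), at most $0.6s+s/90<s$ vertices distinguish $v$ and $v'$, so $\{v,v'\}=L$. Therefore $x\in V_v$ if $v\in K$, and $x\in V_L$ if $v\in L$.
\end{proof}

The sets $V_v$, $v\in K$, are therefore nonempty. We now complete them to a partition of $V(G)$. If $L=\emptyset$, we distribute $V_L$ among the parts arbitrarily. Every copy that is in place is then a proper transversal.

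Suppose that $L=\{z,z'\}$. Let $T$ be a random transversal of $(V_v)_{v\in K}$. For $\ell\in L$, let $A_\ell(T)$ be the set of vertices of $V_L$ whose neighbors in $T$ correspond exactly to $N(\ell)\cap K$. The sets $A_z(T)$ and $A_{z'}(T)$ are disjoint. For $y\in V_L$, put
\[
p_\ell(y)=\Pr[y\in A_\ell(T)],\qquad \beta(y)=1-p_z(y)-p_{z'}(y).
\]
Place $y$ in $V_z$ if $p_z(y)\ge p_{z'}(y)$, and in $V_{z'}$ otherwise.

A copy that is in place has exactly one labeling $\varphi$ witnessing this. We call $\varphi(\ell)$, where $\ell\in L$, \emph{misplaced} if it does not lie in $V_\ell$. A misplaced vertex forms wrong pairs with both $\varphi(w)$ and $\varphi(w')$. A copy that is in place and has no misplaced vertex is a proper transversal.

\begin{lemma}\label{l:partition}
All but $o(i_H(G))$ copies are proper transversals of $(V_v)_{v\in V(H)}$. If $L\ne\emptyset$, then each $y\in V_L$ is misplaced in at most $16\beta(y)f/M$ copies.
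\end{lemma}
\begin{proof}
By Lemma \ref{l:place} with $S=\emptyset$, we may assume that $L\ne\emptyset$.

Let $T'$ be an independent random transversal, and let $T''$ be obtained from $T$ by replacing its vertex in $V_w$ with that of $T'$. Then $T''$ is uniformly distributed. If $y\in A_z(T)\cap A_{z'}(T')$, then $y\notin A_z(T'')$ because of $w$, and $y\notin A_{z'}(T'')$ because of $w'$. Hence $p_z(y)p_{z'}(y)\le\beta(y)$. If $\beta(y)\le1/2$, the larger of the two probabilities is at least $1/4$. So in all cases the smaller one is at most $4\beta(y)$.

For each $T$ and $\ell\in L$, inequality \eqref{e:product} gives $M|A_\ell(T)|\prod_{v\in K}|V_v|\le4f$. To specify a copy in which $y$ is misplaced, choose $T$ from a fraction of at most $4\beta(y)$ of the transversals, and then choose the last vertex in the appropriate set $A_\ell(T)$. This proves the second assertion.

For the first assertion it suffices to show that $\sum_y\beta(y)=o(M)$. Let $\rho(T)$ be the number of vertices of $V_L$ outside $A_z(T)\cup A_{z'}(T)$, so that $\sum_y\beta(y)=\Ex\rho(T)$. By \eqref{e:product},
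\[
\Pi(T):=|A_z(T)|\,|A_{z'}(T)|\prod_{v\in K}|V_v|\le fe^{-\rho(T)/M}.
\]
The number of copies that are in place is at most $\Ex\Pi(T)$, and by Lemma \ref{l:place} it is at least $(1-o(1))f$. So with probability $1-o(1)$ we have $\Pi(T)\ge(1-o(1))f$. For such $T$ we have $\rho(T)=o(M)$, and both sets $A_\ell(T)$ have size at most $4M$ by Lemma \ref{l:product}. Thus $|V_L|\le9M$. Since $\rho(T)\le|V_L|$ for every $T$, it follows that $\Ex\rho(T)=o(M)$.
\end{proof}

There are at most $f$ transversals, so Lemma \ref{l:partition} gives $i_H(G)\le(1+o(1))f$. We may apply this to nearly extremal graphs with $i_H(G)\ge(1-1/h)\Lambda f$, which exist by the definition of $\Lambda$. Therefore
\begin{equation}\label{e:Lambda}
\Lambda=1+o(1).
\end{equation}

\section{Proof of Lemma \ref{l:main}}

Fix $\xi$ and suppose that no constant $C$ works. We then have a sequence of counterexamples $(H,G)$ in which the graphs $H$ are as in Section 5. By \eqref{e:near} and \eqref{e:Lambda}, the graphs $G$ are eventually nearly extremal, and $i_H(G)=(1+o(1))f$.

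Take the partition $(V_v)$ of Lemma \ref{l:partition}. From now on, wrong pairs refer to it. We have $\prod_v|V_v|=(1-o(1))f$, and a random transversal is proper with probability $1-o(1)$.

Passing to a subsequence, we may assume that $M$ is constant or that $M\to\infty$. If $M$ is constant, the partition is eventually equitable by Lemma \ref{l:product}. It then has no wrong pair, because any pair from different parts lies in a fraction of at least $M^{-2}$ of the transversals. This is a contradiction.

So let $M\to\infty$. Every part now has size $(1+o(1))M$, and there are $o(M^2)$ wrong pairs between any two given parts.

\begin{lemma}\label{l:degree}
Every vertex of $G$ lies in $o(M)$ wrong pairs.
\end{lemma}
\begin{proof}
Fix a vertex $x$. By averaging, some vertex $y$ lies in at least $hf/n\ge f/M$ copies. If $x\ne y$, then by \eqref{e:spread} only $O(f/M^2)$ of these contain $x$. Replacing $x$ by a clone of $y$ gains at most $f/M^2$ copies, by \eqref{e:near}. Hence $x$ lies in at least $(1-o(1))f/M$ copies.

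We claim that all but $o(f/M)$ of these are proper transversals. By Lemma \ref{l:place} we need only consider copies that are in place and have a misplaced vertex, so assume that $L\ne\emptyset$. A misplaced vertex other than $x$ lies in a wrong pair that avoids $x$ and joins $V_L$ to $V_w\cup V_{w'}$. There are $o(M^2)$ such pairs, so by \eqref{e:spread} this accounts for $o(f/M)$ copies.

It remains to consider the case that $x\in V_L$ is itself misplaced. Count the copies through $x$ that are in place and whose other vertex in $V_L$ is not misplaced. There are at most
\[
\big(p_z(x)|V_{z'}|+p_{z'}(x)|V_z|\big)\prod_{v\in K}|V_v|=(1+o(1))(1-\beta(x))f/M
\]
of them, and we have just seen that there are at least $(1-o(1))f/M$. So $\beta(x)=o(1)$. By Lemma \ref{l:partition}, $x$ is misplaced in $o(f/M)$ copies, which proves the claim.

Thus a random transversal through $x$ is proper with probability $1-o(1)$. If $x$ lies in $k$ wrong pairs, this probability is at most $e^{-k/(2M)}$. Hence $k=o(M)$.
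\end{proof}

\begin{lemma}\label{l:nowrong}
Eventually there are no wrong pairs.
\end{lemma}
\begin{proof}
Suppose that $xy$ is wrong. If a copy through $x$ and $y$ is in place, then one of these two vertices is misplaced, and so forms a wrong pair with a third vertex of the copy. By Lemma \ref{l:degree} there are $o(M)$ choices for that vertex. Together with \eqref{e:spread} and Lemma \ref{l:place}, this shows that $o(f/M^2)$ copies contain both $x$ and $y$.

Now change the adjacency of $xy$, and take a random transversal through $x$ and $y$. With probability $1-o(1)$ its other $h-2$ vertices span no wrong pair. By Lemma \ref{l:degree}, with probability $1-o(1)$ none of them forms a wrong pair with $x$ or $y$. So the new graph has at least $(1-o(1))f/M^2$ copies through $x$ and $y$. The other copies are unaffected, and this contradicts \eqref{e:near}.
\end{proof}

We thus have an $H$-partition, which by assumption is not equitable. Let two of its parts have sizes $b$ and $b'$ with $b\ge b'+2$. Change these sizes to $b-1$ and $b'+1$, and put an extremal graph inside every part. The number of transversals increases by $(1+o(1))(b-b'-1)f/M^2$.

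To bound the loss inside the parts, we use three inequalities:
\begin{align*}
i_H(b)-i_H(b-1)&\le(h/b)\,i_H(b),\\
i_H(b'+1)-i_H(b')&\ge(h/b)\,i_H(b'),\\
i_H(b)-i_H(b')&\le(b-b')(h/b)\,i_H(b).
\end{align*}
They follow by taking an extremal graph and, respectively, deleting a random vertex, cloning a random vertex, and deleting $b-b'$ random vertices. So the loss is at most $(b-b')(h/b)^2i_H(b)$. Since $i_H(b)\le(2M)^h/h!\le4^hf/h!$, this is $o((b-b')f/M^2)$.

By Lemma \ref{l:prime}, the new graph has at least $i_H(G)+(1-o(1))f/M^2$ copies. This contradicts \eqref{e:near} and completes the proof of Lemma \ref{l:main}. \qed

\section{Inducibility}

We turn to graphs whose inducibility exceeds $h!/(h^h-h)$, starting with two obstructions that apply to every graph.

\begin{prop}\label{p:nec}
Let $h\ge3$ and $i_H=h!/(h^h-h)$. Then $H$ is prime, and every $1$-partial embedding extends to an automorphism. In particular, any two vertices are distinguished by at least two vertices.
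\end{prop}
\begin{proof}
Fix $H$, and let $m\to\infty$ through powers of $h$. Take the nested blowup on $hm$ vertices, with parts $V_v$. Its transversals at all levels give $g(hm,h)=(1+o(1))(hm)^h/(h^h-h)$ copies. If either condition fails, we shall improve this count by $\Omega(m^h)$.

Let $A$ be a module with $2\le|A|<h$, and fix $v\in A$. Choose one vertex from $V_u$ for each $u\notin A$, and one vertex from the subpart of $V_v$ indexed by $u$ for each $u\in A$. This gives at least $(m/h)^h$ further copies.

Next, let $\pi$ be an embedding of $H-v$ into $H$ that does not extend, and let $v'$ be the vertex missed by $\pi$. Then $N'=\pi^{-1}(N(v'))$ differs from $N(v)$, say at the vertex $u$. Each vertex of $V_v$ may be joined to the other parts according to either $N(v)$ or $N'$, and every transversal remains a copy. So we can decide freely which vertices of $V_v$ are complete to $V_u$, the others having no neighbor there.

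Replace the graph inside $V_v$ by a balanced blowup of $H-u$, and join to $V_u$ exactly the subparts indexed by $N(u)$. We lose the $(1+o(1))m^h/(h^h-h)$ copies counted inside $V_v$. We gain $(1+o(1))m^h/(h-1)^{h-1}$ copies with one vertex in $V_u$ and the rest in $V_v$. The gain is larger by $\Omega(m^h)$.

Finally, a pair distinguished by no vertex is a module. If a pair is distinguished only by $v$, then exchanging its members is an embedding of $H-v$ that does not extend.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:count}]
Statement 1 always implies statement 2, which implies statement 3 by Proposition \ref{p:nec}. Take $C$ from Theorem \ref{t:general} for $\xi=1/2$, and put $s=h/\ln h$ and $r=C\ln^3h$. On the event in Lemma \ref{l:random}, statement 3 makes $H$ an $(s,r)$-robust graph, and so implies statement 1.

It remains to estimate the probability that statement 3 fails. The probability that $H$ is not prime is at most
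\[
\sum_{j=2}^{h-1}\binom hj2^{-(j-1)(h-j)}=O(h^22^{-h}),
\]
since $(j-1)(h-j)\ge2(h-3)$ for $3\le j\le h-2$. A given pair is distinguished by at most one vertex with probability $(h-1)2^{2-h}$. By the proof of Lemma \ref{l:random}, two given pairs both have this property with probability at most $2^{-(2-o(1))h}$. By inclusion--exclusion, some pair has it with probability
\[
(1+o(1))\binom h2(h-1)2^{2-h}=(2+o(1))h^32^{-h}.\qedhere
\]
\end{proof}

For Theorem \ref{t:sharp} we delete a few vertices from a very symmetric graph, as is done for Cayley graphs in \cite{FSW}. If a graph on $h+j$ vertices has $\nu$ copies of $H$, then its blowups show that
\begin{equation}\label{e:blow}
i_H\ge\frac{\nu\,h!}{(h+j)^h}\ge\nu e^{-j}\,\frac{h!}{h^h}.
\end{equation}
Our symmetric graph encodes an expander code \cite{SS,T}, in the spirit of the construction of Cai, F\"urer and Immerman \cite{CFI}.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
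Let $p\equiv1\pmod4$ be a large prime, and put $\Delta=p+1$, $m=\lceil3\Delta/4\rceil$ and $k=2^m$. By the Gilbert--Varshamov bound, there is an $m$-dimensional subspace $\mathcal C\subseteq\FF_2^\Delta$ whose nonzero vectors have weight at least $\Delta/30$.

For every prime $q\equiv1\pmod4$ with $q>2\sqrt p$ and $q\ne p$, Lubotzky, Phillips and Sarnak \cite{LPS} construct a $\Delta$-regular graph $Y$ with second largest eigenvalue at most $2\sqrt p$. Its order $B$ is $q(q^2-1)$ or half of that. Choose $q$ so that $k/20\le B\le k$. Until the last line of the proof we use only that $\Delta^2\le B\le k$.

By the eigenvalue bound \cite{AC}, a set $S\subseteq V(Y)$ induces average degree at most $\Delta|S|/B+2\sqrt p$. Hence
\begin{equation}\label{e:expand}
\text{a nonempty set $S$ inducing minimum degree at least $\Delta/60$ has $|S|\ge B/61$.}
\end{equation}
Let $R$ be a graph on $V(Y)$ that satisfies (S1)--(S3).

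For each $i\in V(Y)$, take a copy $A_i$ of $\mathcal C$ whose coordinates are indexed by the edges of $Y$ at $i$. Define a graph $\widetilde H$ on the disjoint union of these \emph{blocks}. Each block is independent. Let $x\in A_i$ and $y\in A_j$ with $i\ne j$. If $e=ij$ is an edge of $Y$, join $x$ and $y$ when $x_e=y_e$. Otherwise join them when $ij\in E(R)$.

Choose a set $J_i\subseteq A_i$ of $b=\lfloor\Delta/8\rfloor$ linearly independent vectors. By independence,
\begin{equation}\label{e:sidon}
|(J_i+\gamma)\setminus J_i|\ge b-2\qquad\text{for every nonzero }\gamma\in A_i .
\end{equation}
Let $H=\widetilde H-\bigcup_iJ_i$, so that $h=B(k-b)$.

\emph{Inducibility.} Consider the tuples $(\gamma_i)\in\prod_iA_i$ with $(\gamma_i)_e=(\gamma_j)_e$ for every edge $e=ij$ of $Y$. They form a space of dimension at least $Bm-B\Delta/2\ge B\Delta/4$. Translating each block $A_i$ by $\gamma_i$ is an automorphism of $\widetilde H$. By \eqref{e:sidon}, different tuples map $V(H)$ to different copies. So \eqref{e:blow} gives
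\[
i_H\ge2^{B\Delta/4}e^{-B\Delta/8}\,h!/h^h\ge e^{B\Delta/25}\,h!/h^h .
\]

\emph{Primality.} The graph $H$ differs from a balanced blowup of $R$ in at most $\Delta k=o(h)$ pairs at each vertex. So two vertices in different blocks are distinguished by at least $0.44h$ vertices. Two vertices in the same block are distinguished by $o(h)$ vertices, which include all vertices of $H$ in at least $\Delta/30$ other blocks.

A module with at least two vertices therefore meets two blocks, and has at least $0.44h$ vertices. It then meets three blocks, so by (S2) for $R$ it has at least $0.69h$ vertices. By (S1) for $R$, no vertex lies outside it.

\emph{Depth.} Let $\pi$ embed $H-Z$ into $H$, where $|Z|\le B\Delta/1000$. Let $I$ index the blocks that meet the domain of $\pi$. Since $B\le k$, at most $\Delta/900$ indices lie outside $I$.

The number of vertices distinguishing a pair changes by at most $|Z|=o(h)$ under $\pi$. So two vertices share a block exactly when their images do, and $\pi$ induces an injection $\sigma:I\to V(Y)$. This injection preserves the adjacency of $ij$ in $R$ unless $ij$ or $\sigma(i)\sigma(j)$ is an edge of $Y$. There are at most $2\Delta=o(B)$ such pairs at each vertex, so $\sigma$ is the identity by Lemma \ref{l:strong}.

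Let $e=ij$ be an edge of $Y$ with $i,j\in I$. For all $x\in A_i$ and $y\in A_j$ in the domain, we have $(\pi(x)+x)_e=(\pi(y)+y)_e$. Thus, for fixed $i\in I$, the codewords $\pi(x)+x$ agree outside at most $\Delta/900$ coordinates. They are therefore all equal to one codeword $\gamma_i$, and $(\gamma_i)_e=(\gamma_j)_e$ for every edge $e=ij$ inside $I$.

The set $S=\{i\in I:\gamma_i\ne0\}$ induces minimum degree at least $\Delta/30-\Delta/900$ in $Y$. For $i\in S$, the set $(J_i+\gamma_i)\setminus J_i$ lies in $Z$, because the image of $\pi$ avoids $J_i$. If $S$ were nonempty, then \eqref{e:expand} and \eqref{e:sidon} would give $|Z|\ge(b-2)B/61>B\Delta/1000$. So $\pi$ moves no vertex, and $d(H)>B\Delta/1000$.

Finally, $B=\Theta(k)$ and $\Delta=\Theta(\ln h)$, so $B\Delta=\Theta(\sqrt h\ln h)$.
\end{proof}

\section{Concluding remarks and open problems}

The relation between $r$ and $s$ in Theorem \ref{t:general} is also sharp away from the case $r=s$. For any available order $B$ with $\Delta^2\le B\le k$, the graph just constructed is $(s,r)$-robust with $s=(k-b)\Delta/30$ and $r=B\Delta/1000$. Here $r=\Theta((h/s)\ln^2h)$, and yet $i_H\ge e^{\Omega(r)}h!/h^h$. The case where $s$ is linear in $h$ needs a different example.

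\begin{prop}\label{p:symp}
For infinitely many $h$, there is a $(0.45h,\,0.05\ln^2h)$-robust graph $H$ on $h$ vertices with $i_H\ge h^{\Omega(\ln h)}h!/h^h$.
\end{prop}
\begin{proof}
Let $\widetilde H$ be the graph on the nonzero vectors of $\FF_2^{2m}$ in which $x$ and $y$ are adjacent when $\langle x,y\rangle=1$, for a nondegenerate alternating form. The group $\Gamma=\mathrm{Sp}(2m,2)$ acts on it, and $2^{2m^2}\le|\Gamma|\le2^{4m^2}$.

Let $J$ consist of $j=m^2$ independent random vertices. With probability $1-o(1)$ they are distinct, and by the Chernoff bound no hyperplane contains more than $0.6j$ of them. If some $\gamma\in\Gamma$ sends more than $0.3j$ members of $J$ to other members of $J$, then $J$ contains at least $0.1j$ disjoint pairs $\{x,\gamma x\}$. This has probability at most $|\Gamma|\,(j^2/(4^m-1))^{0.1j}=o(1)$. The fixed vectors of any $\gamma\ne1$ lie in a hyperplane. So we can choose $J$ with $|\gamma J\setminus J|\ge0.1j$ for all $\gamma\ne1$.

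Let $H=\widetilde H-J$. Its degrees, and the agreement sets of its pairs, have size $(1/2+o(1))h$. The agreement sets of its triples have size $(1/4+o(1))h$. So $H$ satisfies (R1), and it is prime by Lemma \ref{l:strong}.

Let $\pi$ embed $H-Z$ into $H$, where $|Z|\le0.05\ln^2h<0.1j$. Its domain contains a basis. Since $\pi$ preserves the form, some $\gamma\in\Gamma$ agrees with $\pi$ on this basis. By nondegeneracy, it agrees with $\pi$ on the whole domain. Then $\gamma^{-1}J\setminus J\subseteq Z$, which forces $\gamma=1$. So (R2) holds.

Finally, $\widetilde H$ has at least $|\Gamma|$ copies of $H$, and \eqref{e:blow} gives $i_H\ge(4/e)^{m^2}h!/h^h$.
\end{proof}

We have not computed the constant $C$. Thus, like Yuster's theorem, our proof of his conjecture says nothing about small graphs. It would be interesting to know whether the largest asymmetric depth of a prime $h$-vertex graph that is not a fractalizer is asymptotic to a constant multiple of $\sqrt h\ln h$.

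The problem in \cite{Y} of describing all graphs with $i_H=h!/(h^h-h)$ remains open. Theorem \ref{t:count} solves it outside a proportion $2^{-(2-o(1))h}$ of all graphs, and Theorem \ref{t:main} solves it for graphs of large depth. A natural next case is that of prime graphs in which every pair is distinguished by a linear number of vertices. For these, it is necessary that all $1$-partial embeddings extend to automorphisms, and sufficient that all $r$-partial embeddings do for some $r=O(\ln^2h)$. By Proposition \ref{p:symp}, the sufficient value of $r$ cannot be lowered by more than a constant factor.

\end{document}
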